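# A short proof of well-posedness and unique ergodicity for stochastic viscous conservation laws on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martel and Reygner proved that a viscous conservation law on the circle, with a flux of polynomial growth and a possibly degenerate additive noise, has global strong solutions and a unique invariant measure. We give a short, self-contained proof based on two entropy estimates. An exponential entropy gives global existence and all the moment bounds. A logarithmic entropy, applied to the difference of two solutions, gives both the $L^1$ contraction and the decay of the difference to zero. No small-noise event, recurrence argument, maximum principle or Harnack inequality is needed.

## 1. The theorem and its known proofs

Let $\mathbb T=\mathbb R/\mathbb Z$, and write $\|\cdot\|_p$ for the norm of $L^p(\mathbb T)$. Throughout, $H^m$ is the Sobolev space of functions on $\mathbb T$ **with mean zero**, normed by $\|f\|_{H^m}=\|\partial_x^mf\|_2$. For $\nu>0$, consider

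$$
u(t)=u_0+\int_0^t\big(\nu u_{xx}-A(u)_x\big)\,ds+W(t),\qquad W=\sum_{k\ge1}g_k\beta_k. \tag{1}
$$

The $\beta_k$ are independent Brownian motions with respect to a filtration $(\mathcal F_t)$ satisfying the usual conditions. We assume:

* $A\in C^2(\mathbb R)$, $A''$ is locally Lipschitz, and $A'$ has at most polynomial growth;
* $g_k\in H^2$ and $D:=\sum_k\|g_k\|_{H^2}^2<\infty$.

A *strong solution* is an adapted process with paths in $C([0,\infty);H^2)$ that almost surely satisfies (1), in $L^2$, for all $t\ge0$.

**Theorem** (Martel–Reygner [9, Theorems 1 and 2]).

**(a)** *For every $u_0\in H^2$ there is a unique strong solution $u$. If $u_0^{(i)}\to u_0$ in $H^2$, then for every $T$ the corresponding solutions satisfy $\sup_{t\le T}\|u^{(i)}(t)-u(t)\|_{H^2}\to0$ almost surely.*

**(b)** *The Markov semigroup $P_t\varphi(u_0)=\mathbb E\varphi(u(t))$ has a unique invariant Borel probability measure $\mu$ on $H^2$. Moreover, $\int\|f\|_{H^2}^2\,\mu(df)<\infty$, and $\int\|f\|_p^p\,\mu(df)<\infty$ for every $p\in[1,\infty)$.*

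### Previous work

Boritchev [3] treated strongly convex fluxes. For these he also obtained a mixing rate independent of $\nu$, which we do not address.

The proof of the general theorem in [9] applies Itô's formula in Hilbert space to two families of truncated functionals, and then runs an induction over $L^p$ norms. Uniqueness of $\mu$ follows the small-noise method of Dirr and Souganidis [5]. It combines the $L^1$ contraction, recurrence to a ball, comparison with the unforced equation, a support theorem, and an iteration using the strong Markov property.

Djurdjevac and Shirikyan [7] found a shorter route to synchronisation on the circle. They deduce a strict $L^1$ contraction from the Krylov–Safonov Harnack inequality, on time intervals where both solutions are bounded in $H^2$. Their theorems do not cover white-in-time forcing, but a remark in their §4.2 outlines the extension by a sequence of stopping times.

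Other methods apply in neighbouring settings. Djurdjevac and Rosati [6] use dissipation at a Dirichlet boundary. Dunlap, Graham and Ryzhik [8] use the ordering of jointly stationary solutions of the Burgers equation on the line. Peng and Su [10] use Malliavin calculus to treat polynomial fluxes in any dimension, under a Hörmander-type condition.

### What is new

The contribution of this paper is the proof, which differs from the earlier ones in two ways.

1. **Uniqueness of $\mu$ comes from one explicit deterministic inequality** (Lemma 1), proved by a single integration by parts. It requires only a time-averaged $L^2$ bound on the drift, which the estimate for global existence already supplies. It replaces the whole small-noise argument of [9], and both the Harnack inequality and the stopping times of [7].

2. **One application of the scalar Itô formula** (Lemma 2) replaces the two infinite-dimensional Itô computations and the induction in [9].

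The proof also gives slightly more than the theorem. Fix $\gamma>0$ with $\gamma^2D\le\nu/2$. Polynomial growth is used only through its consequence

$$
|A'(r)|\le Ke^{\gamma|r|}\qquad(r\in\mathbb R), \tag{2}
$$

so the theorem holds under this weaker condition. We also obtain $\int e^{2\gamma\|f\|_\infty}\mu(df)<\infty$.

Several ingredients are borrowed. The test function in Lemma 1 is a rescaling of the one Boccardo [2] uses for noncoercive elliptic equations, and logarithmic estimates go back to Nash and Moser. To my knowledge, its use at a scale of order $1/T$ to prove synchronisation is new. Subtracting the solution of the linear equation, as in [4], and using Bielecki's exponentially weighted norm are standard. Bounding $A(u)_x$ by an entropy dissipation, and running the Krylov–Bogoliubov argument in $L^1$, are ideas from [9].

No result of these papers is assumed. Beyond elementary analysis, we use only Doob's $L^2$ inequality, Itô's formula for real processes, and the portmanteau and Prokhorov theorems.

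### An elementary inequality

A function $f\in H^1$ is continuous and has mean zero, so it vanishes somewhere. Let $\phi\ge0$ be continuous on $[0,\infty)$. Integrating $\phi(|f|)f_x$ from a zero of $f$ to a maximum point of $|f|$, and using Cauchy–Schwarz, gives

$$
\int_0^{\|f\|_\infty}\phi(r)\,dr\le\big\|\phi(|f|)f_x\big\|_2. \tag{3}
$$

With $\phi=1$ this yields $\|f\|_\infty\le\|f\|_{H^1}\le\|f_x\|_\infty\le\|f\|_{H^2}$ for $f\in H^2$. Our two entropies have second derivative $\phi(|r|)^2$, with $\phi(r)=1/(\varepsilon+r)$ and $\phi(r)=e^{\gamma r}$ respectively.

## 2. The logarithmic entropy

**Lemma 1.** *Let $a$ be continuous on $[0,T]\times\mathbb T$, and let $w\in C([0,T];H^2)\cap C^1([0,T];L^2)$ solve*

$$
w_t=(\nu w_x-aw)_x .
$$

*Then $t\mapsto\|w(t)\|_1$ is nonincreasing, and*

$$
\|w(T)\|_1\le\frac{\|w(0)\|_1}{T}\,\exp\sqrt{\frac2\nu+\frac{M_T}{\nu^2}},
\qquad\text{where } M_T=\frac1T\int_0^T\|a(t)\|_2^2\,dt. \tag{4}
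$$

*Proof.* For $\varepsilon>0$, put

$$
\Psi(r)=\frac{|r|}\varepsilon-\log\Big(1+\frac{|r|}\varepsilon\Big).
$$

Then $\Psi\in C^2(\mathbb R)$, $0\le\Psi(r)\le|r|/\varepsilon$, and $\Psi''(r)=(\varepsilon+|r|)^{-2}$. Since $\Psi''$ is bounded, $f\mapsto\int_{\mathbb T}\Psi(f)$ is continuously differentiable on $L^2$.

Set $G=w_x/(\varepsilon+|w|)$. Integration by parts and Young's inequality give

$$
\frac d{dt}\int_{\mathbb T}\Psi(w)
=\int_{\mathbb T}\Big(-\nu G^2+aG\,\frac{w}{\varepsilon+|w|}\Big)
\le-\frac\nu2\|G\|_2^2+\frac1{2\nu}\|a\|_2^2 .
$$

By (3), $\|G\|_2\ge\log(1+\|w\|_\infty/\varepsilon)\ge\log(1+\|w\|_1/\varepsilon)$. Hence, for $0\le s\le t\le T$,

$$
\int_{\mathbb T}\Psi(w(t))+\frac\nu2\int_s^t\log^2\Big(1+\frac{\|w(r)\|_1}\varepsilon\Big)dr
\le\frac{\|w(s)\|_1}\varepsilon+\frac1{2\nu}\int_s^t\|a(r)\|_2^2\,dr. \tag{5}
$$

Both terms on the left are nonnegative, and each gives one of the two claims.

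Keep the first term, multiply by $\varepsilon$, and let $\varepsilon\to0$. Since $\varepsilon\Psi(r)\to|r|$, we get $\|w(t)\|_1\le\|w(s)\|_1$. In particular, (4) holds if $w(0)=0$.

Otherwise keep the second term, and take $s=0$, $t=T$ and $\varepsilon=\|w(0)\|_1/T$. By the monotonicity just proved,

$$
\frac{\nu T}2\log^2\Big(1+\frac{T\|w(T)\|_1}{\|w(0)\|_1}\Big)\le T+\frac{TM_T}{2\nu}.
$$

This implies (4). ∎

## 3. Local solutions

This section is the usual Picard iteration, carried out path by path.

Let $(e_j)$ be the real trigonometric orthonormal basis of $H^0$, with $-e_j''=\lambda_je_j$ and $\lambda_j\ge1$. Write $f_j=\int_{\mathbb T}fe_j$, so that $\|f\|_{H^m}^2=\sum_j\lambda_j^mf_j^2$.

**The linear equation.** Each coefficient $W_j$ is a Brownian motion of variance $\sigma_j^2t$, where $\sum_j\lambda_j^2\sigma_j^2=D$. Define

$$
z_j(t)=\int_0^te^{-\nu\lambda_j(t-s)}\,dW_j(s)=W_j(t)-\nu\lambda_j\int_0^te^{-\nu\lambda_j(t-s)}W_j(s)\,ds .
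$$

The second expression gives $\sup_{t\le T}|z_j|\le2\sup_{t\le T}|W_j|$. By Doob's inequality, $\mathbb E\sum_j\lambda_j^2\sup_{t\le T}z_j^2\le16DT$. Thus $z=\sum_jz_je_j$ almost surely converges in $H^2$, locally uniformly in time, to a continuous adapted process. The first expression gives $\mathbb Ez_j(t)^2\le\sigma_j^2/\nu$, so

$$
\mathbb E\|z(t)\|_{H^2}^2\le D/\nu\qquad(t\ge0). \tag{6}
$$

**The nonlinearity.** Put $F(f)=-A(f)_x$, so that

$$
F(f)_x=-A''(f)f_x^2-A'(f)f_{xx}.
$$

The $H^2$ norm controls $\|f\|_\infty$ and $\|f_x\|_\infty$, and $A'$ and $A''$ are locally Lipschitz. Therefore $F:H^2\to H^1$ is Lipschitz on bounded sets. Since $\|f\|_\infty\le\|f\|_{H^1}$ and $\|f_x^2\|_2\le\|f\|_{H^1}\|f\|_{H^2}$, we also have

$$
\|F(f)\|_{H^1}\le C_R\|f\|_{H^2}\qquad\text{whenever }\|f\|_{H^1}\le R. \tag{7}
$$

**The fixed point.** A continuous $H^2$-valued path $u$ satisfies (1) if and only if $y=u-z$ satisfies

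$$
y_j'+\nu\lambda_jy_j=F(u)_j\quad\text{for all }j,\qquad y(0)=u_0. \tag{8}
$$

With $S_tf=\sum_je^{-\nu\lambda_jt}f_je_j$, this is in turn equivalent to

$$
u(t)=S_tu_0+z(t)+\int_0^tS_{t-s}F(u(s))\,ds. \tag{9}
$$

From $\lambda e^{-2\nu\lambda t}\le(\nu t)^{-1}$ we get $\|S_tf\|_{H^2}\le(\nu t)^{-1/2}\|f\|_{H^1}$. So for $h\in C([0,T];H^1)$ the convolution below is continuous in $H^2$, and for every $b>0$,

$$
\sup_{t\le T}e^{-bt}\Big\|\int_0^tS_{t-s}h(s)\,ds\Big\|_{H^2}
\le\sqrt{\frac\pi{\nu b}}\ \sup_{t\le T}e^{-bt}\|h(t)\|_{H^1}. \tag{10}
$$

Let $\Pi_n$ be the nearest-point projection onto the closed ball of radius $n$ in $H^2$. In (9), replace $F$ by the globally Lipschitz map $F\circ\Pi_n$. By (10), for a large enough $b=b_n$ and every $T$, the right side is then a $\frac12$-contraction of $C([0,T];H^2)$ in the norm $\sup_{t\le T}e^{-bt}\|u(t)\|_{H^2}$.

The truncated equation therefore has a unique global solution $u^n$. It is adapted, being a limit of Picard iterates. The solutions with initial data $u_0$ and $v_0$ satisfy

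$$
\sup_{t\le T}\|u^n(t)-v^n(t)\|_{H^2}\le2e^{b_nT}\|u_0-v_0\|_{H^2}. \tag{11}
$$

For $n>\|u_0\|_{H^2}$, let $\tau_n=\inf\{t:\|u^n(t)\|_{H^2}\ge n\}$. The truncation has no effect inside the ball. By uniqueness, every $u^m$ with $m\ge n$, and every solution of (1), agrees with $u^n$ up to time $\tau_n$. Hence the $u^n$ patch together to the unique solution $u$ of (1) on $[0,\tau)$, where $\tau=\lim_n\tau_n$.

## 4. The exponential entropy and the proof of (a)

For $f\in H^2$, define

$$
I(f)=\int_{\mathbb T}e^{2\gamma|f|}f_x^2 .
$$

Inequality (3) with $\phi(r)=e^{\gamma r}$ reads $e^{\gamma\|f\|_\infty}\le1+\gamma I(f)^{1/2}$. Together with (2), this gives

$$
e^{2\gamma\|f\|_\infty}\le2+2\gamma^2I(f),\qquad\|F(f)\|_2^2\le K^2I(f). \tag{12}
$$

Let $\Phi\ge0$ be the $C^2$ function with $\Phi''(r)=e^{2\gamma|r|}$ and $\Phi(0)=\Phi'(0)=0$.

**Lemma 2.** *For every $T>0$,*

$$
\frac\nu2\,\mathbb E\int_0^{T\wedge\tau}I(u(t))\,dt\le\int_{\mathbb T}\Phi(u_0)+DT .
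$$

*Proof.* Put $\theta=T\wedge\tau_n$. Take a jointly measurable version of $u_{xx}$, for instance the pointwise upper limit of difference quotients of $u_x$. By Fubini's theorem, for almost every $x$, equation (1) holds at $x$ almost surely for all rational $t\le\theta$, and hence for all $t\le\theta$ by continuity.

For such $x$, the process $u(\cdot,x)$ is a real Itô process up to time $\theta$. Its martingale part $W(\cdot,x)$ has quadratic variation $q(x)t$, where $q(x)=\sum_kg_k(x)^2\le D$.

Apply Itô's formula to $\Phi(u(\cdot,x))$, take expectations, and then integrate in $x$. Because $\|u\|_\infty\le\|u\|_{H^2}\le n$ on $[0,\theta]$, the stochastic integral has mean zero and all the other terms are absolutely integrable. We obtain

$$
\mathbb E\int_{\mathbb T}\Phi(u(\theta))-\int_{\mathbb T}\Phi(u_0)
=\mathbb E\int_0^\theta\!\!\int_{\mathbb T}\Big(\nu\Phi'(u)u_{xx}-\Phi'(u)A'(u)u_x+\tfrac12q\,\Phi''(u)\Big)dx\,dt .
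$$

The first term integrates over $\mathbb T$ to $-\nu I(u)$. The second is the $x$-derivative of a function of $u$, so it integrates to zero. By (12) and the choice of $\gamma$, the third is at most $D+\gamma^2DI(u)\le D+\frac\nu2I(u)$. Since $\Phi\ge0$,

$$
\frac\nu2\,\mathbb E\int_0^{\theta}I(u)\,dt\le\int_{\mathbb T}\Phi(u_0)+DT.
$$

Let $n\to\infty$ and use monotone convergence. ∎

**Global existence.** Square (8) and discard $(y_j')^2$ to get

$$
\nu\lambda_j(y_j^2)'+\nu^2\lambda_j^2y_j^2\le F(u)_j^2.
$$

Integrate in time, sum over $j$, and use (12). For $t<\tau$ this gives

$$
\nu\|y(t)\|_{H^1}^2+\nu^2\int_0^t\|y\|_{H^2}^2\,ds\le\nu\|u_0\|_{H^1}^2+K^2\int_0^tI(u)\,ds. \tag{13}
$$

Consider the event $\{\tau\le T\}$. By Lemma 2 and (13), almost surely on this event $u=y+z$ is bounded in $H^1$ on $[0,\tau)$, say by $R=R(\omega)$. Choose $b$ with $C_R\sqrt{\pi/(\nu b)}\le\frac12$. Then (7), (9) and (10), applied on $[0,\tau_n]$, give

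$$
ne^{-bT}\le\sup_{t\le\tau_n}e^{-bt}\|u(t)\|_{H^2}\le2\Big(\|u_0\|_{H^2}+\sup_{t\le T}\|z(t)\|_{H^2}\Big).
$$

Since $b$ does not depend on $n$, this is impossible for large $n$. Hence $\tau=\infty$ almost surely.

**Continuous dependence.** Fix $T$ and a path with $\tau=\infty$, and choose $n>\sup_{t\le T}\|u(t)\|_{H^2}$. Then $u=u^n$ on $[0,T]$. If $v_0$ is close enough to $u_0$, (11) shows that $v^n$ stays in the open ball of radius $n$ on $[0,T]$. There it equals the solution $v$ of (1) with initial datum $v_0$. So (11) holds for $u$ and $v$ themselves. This proves (a). ∎

## 5. Proof of (b)

By construction, $u(t)=\lim_nu^n(t)$ is a measurable function of $u_0$ and $W|_{[0,t]}$. By pathwise uniqueness, $u(s+t)$ is the same function of $u(s)$ and the increments $W(s+\cdot)-W(s)$. These increments have the law of $W$ and are independent of $\mathcal F_s$. Thus $(P_t)$ is a Markov semigroup, and it is Feller on $H^2$ by (a).

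Define

$$
V(f)=\|f\|_{H^2}^2+e^{2\gamma\|f\|_\infty}.
$$

By (12), $V(u)\le2\|y\|_{H^2}^2+2\|z\|_{H^2}^2+2+2\gamma^2I(u)$. So (6), (13) and Lemma 2 show that, for every $u_0\in H^2$,

$$
\sup_{T\ge1}\ \frac1T\,\mathbb E\int_0^TV(u(t))\,dt<\infty. \tag{14}
$$

**Synchronisation.** Let $u$ and $v$ be solutions driven by the same noise, with initial data $u_0,v_0\in H^2$. The noise cancels in $w=u-v$. Hence $w$ satisfies the hypotheses of Lemma 1 on every interval $[0,T]$, with

$$
a=\int_0^1A'\big(ru+(1-r)v\big)\,dr.
$$

By (2), $\|a\|_2^2\le K^2(V(u)+V(v))$, so (14) gives $\sup_{T\ge1}\mathbb EM_T<\infty$. By Fatou's lemma, $\liminf_{T\to\infty}M_T<\infty$ almost surely. Then (4) gives $\liminf_{T\to\infty}\|w(T)\|_1=0$. Since $\|w\|_1$ is nonincreasing, almost surely

$$
\|u(t)-v(t)\|_1\le\|u_0-v_0\|_1\ \text{ for all }t,\qquad\lim_{t\to\infty}\|u(t)-v(t)\|_1=0. \tag{15}
$$

**Test functions.** Let $X$ be the set $H^2$ equipped with the $L^1$ distance. Every bounded sequence in $H^2$ has a subsequence that converges both weakly in $H^2$ and uniformly. Therefore the closed balls of $H^2$ and the sets $\{V\le R\}$ are compact in $X$. In particular, $V$ is lower semicontinuous on $X$. Moreover, $X$ and $H^2$ have the same Borel sets, because the identity $H^2\to X$ is continuous and closed balls generate the Borel sets of $H^2$.

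Let $\mathcal L$ be the class of bounded Lipschitz functions on $X$. As on any metric space, the integrals of these functions determine a Borel probability measure. By (15), for every $\varphi\in\mathcal L$,

$$
P_t\varphi\in\mathcal L,\qquad\lim_{t\to\infty}\big(P_t\varphi(u_0)-P_t\varphi(v_0)\big)=0\quad\text{for all }u_0,v_0\in H^2. \tag{16}
$$

**Existence and moments.** Take $u_0=0$ and set $\mu_T=\frac1T\int_0^T\operatorname{Law}(u(t))\,dt$. By (14), $\int V\,d\mu_T\le C$ for $T\ge1$, so these measures are tight on $X$.

Prokhorov's theorem states that a tight sequence of probability measures on a metric space has a weakly convergent subsequence; completeness is not required [1, Theorem 5.1]. Let $\mu$ be a weak limit along some sequence $T_i\to\infty$. By lower semicontinuity and the portmanteau theorem, $\int V\,d\mu\le C$. This implies all the stated moment bounds, since $\|f\|_p^p\le C_{p,\gamma}e^{2\gamma\|f\|_\infty}$.

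For $\varphi\in\mathcal L$ and $t\ge0$, the semigroup property gives

$$
\Big|\int(P_t\varphi-\varphi)\,d\mu_T\Big|
=\frac1T\Big|\int_T^{T+t}P_s\varphi(0)\,ds-\int_0^tP_s\varphi(0)\,ds\Big|
\le\frac{2t}T\sup|\varphi| .
$$

Since $P_t\varphi\in\mathcal L$, we may pass to the limit along $T_i$. This gives $\int P_t\varphi\,d\mu=\int\varphi\,d\mu$, so $\mu$ is invariant.

**Uniqueness.** Let $\mu'$ be any invariant probability measure, and let $\varphi\in\mathcal L$. For every $t$,

$$
\int\varphi\,d\mu-\int\varphi\,d\mu'=\iint\big(P_t\varphi(u_0)-P_t\varphi(v_0)\big)\,\mu(du_0)\,\mu'(dv_0).
$$

By (16) and bounded convergence, the right side tends to $0$ as $t\to\infty$. Hence $\mu'=\mu$. ∎

## References

[1] P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.

[2] L. Boccardo, Some developments on Dirichlet problems with discontinuous coefficients, *Boll. Unione Mat. Ital.* (9) 2 (2009), 285–297.

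[3] A. Boritchev, Sharp estimates for turbulence in white-forced generalised Burgers equation, *Geom. Funct. Anal.* 23 (2013), 1730–1771.

[4] G. Da Prato, A. Debussche and R. Temam, Stochastic Burgers' equation, *NoDEA* 1 (1994), 389–402.

[5] N. Dirr and P. E. Souganidis, Large-time behavior for viscous and nonviscous Hamilton–Jacobi equations forced by additive noise, *SIAM J. Math. Anal.* 37 (2005), 777–796.

[6] A. Djurdjevac and T. Rosati, Synchronisation for scalar conservation laws via Dirichlet boundary, arXiv:2211.05814.

[7] A. Djurdjevac and A. Shirikyan, Exponential stability of the flow for a generalised Burgers equation on a circle, arXiv:2311.12008.

[8] A. Dunlap, C. Graham and L. Ryzhik, Stationary solutions to the stochastic Burgers equation on the line, *Comm. Math. Phys.* 382 (2021), 875–949.

[9] S. Martel and J. Reygner, Viscous scalar conservation law with stochastic forcing: strong solution and invariant measure, *NoDEA* 27 (2020); arXiv:1905.07908.

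[10] X. Peng and H. Su, Ergodicity of the viscous scalar conservation laws with a degenerate noise, arXiv:2503.15828.
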